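\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
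\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Db}{\mathbf{D}^{\mathrm{b}}}

\begin{document}

\title[Residual categories of adjoint varieties]{Residual categories of adjoint varieties\\
of types A and D: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuznetsov and Smirnov found automorphism-invariant rectangular Lefschetz collections
on $\Fl(1,n;n+1)$ and $\OG(2,2n)$ and described their residual categories by Dynkin quivers.
We give a short proof of their theorem that handles both families at once.
Fullness is deduced from the theorems of Beilinson and Kapranov on projective spaces and quadrics,
and the quiver is read off from one periodic orbit of the induced polarization.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the derived category of the adjoint varieties of types~$\rA_n$ and~$\rD_n$:
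the point--hyperplane flag variety $\Fl(1,n;n+1)$ and the variety $\OG(2,2n)$ of lines
on a smooth quadric of dimension $2n-2$.

Dubrovin~\cite{Du} proposed a link between full exceptional collections and semisimplicity of quantum cohomology.
Kuznetsov and Smirnov~\cite{KS20,KS21} refined it by means of the following notions.
Let $X$ be a smooth Fano variety with $\omega_X\cong\cO(-m)$.
An exceptional collection~$\cA$ in $\Db(X)$ is the first block of a {\sf rectangular Lefschetz collection}
if $\cA,\cA(1),\dots,\cA(m-1)$ is again exceptional. We then write
\begin{equation*}
\cP=\langle\cA,\cA(1),\dots,\cA(m-1)\rangle,\qquad \cR=\cP^\perp,
\end{equation*}
so that $\Db(X)=\langle\cR,\cP\rangle$, and call $\cR$ the {\sf residual category}.
A collection is {\sf $\Aut(X)$-invariant} if every automorphism of $X$ permutes its members up to isomorphism.

Guided by the quantum cohomology computations of~\cite{PS}, Kuznetsov and Smirnov conjectured
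that residual categories of coadjoint varieties are described by Dynkin quivers~\cite[Conjecture~1.8]{KS21}.
For types~$\mathrm{C}_n$ and~$\mathrm{F}_4$ see~\cite{CMKMPS} and~\cite{BKS}.
In types~$\rA_n$ and~$\rD_n$, where adjoint and coadjoint mean the same, the conjecture is their main theorem.

\begin{theorem}[{\cite[Theorem~1.9]{KS21}}]
\label{theorem:intro}
Over an algebraically closed field $\Bbbk$ of characteristic zero, each of the varieties $X$ below
carries an $\Aut(X)$-invariant rectangular Lefschetz collection with the indicated residual category:
\begin{enumerate}
\item $X=\Fl(1,n;n+1)$ with $n$ even, and $\cR=0$;
\item $X=\Fl(1,n;n+1)$ with $n$ odd, and $\cR\cong\Db(\rA_n)$;
\item $X=\OG(2,2n)$, and $\cR\cong\Db(\rD_n)$.
\end{enumerate}
Here $\Db(\Gamma)$ is the bounded derived category of representations of a quiver of Dynkin type~$\Gamma$.
\end{theorem}

The only earlier proof known to us is the original one (see~\cite{Fo} for a survey).
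In type~$\rA_n$ it computes generators of $\cR$ by explicit mutations and then finds the $\Ext$-spaces between them.
In type~$\rD_n$ it assembles a long exact sequence from filtrations involving spinor bundles,
and describes $\cR$ by truncating that sequence.
Fullness is obtained there by restriction to $\OG(2,2n-1)$,
so it depends on the fullness theorem of~\cite{Ku08} for odd orthogonal Grassmannians.
More recently, Shah~\cite{Sh} extended most of the type~$\rD_n$ collection to quadric fibrations,
and Yang~\cite{Ya} showed that every exceptional collection of line bundles of maximal length on $\Fl(1,n;n+1)$ is full.

Our proof uses none of these results, and it computes no mutation on~$X$ explicitly.
In both types there is a natural functor $\Phi\colon\Db(M)\to\Db(X)$,
where $M$ is a projective space or a quadric of index $m+1$.
We call the twists of its image {\sf rows}. There are two main points.
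\begin{itemize}
\item
Any $m$ consecutive rows generate $\Db(X)$.
About half of them lie in the span of the collection by the theorem of Beilinson or Kapranov.
The others are obtained one at a time from the isomorphisms
$\Lambda^i\cW\cong\Lambda^{m-1-i}\cW^\vee\otimes\det\cW$, for a natural bundle~$\cW$ of rank $m-1$.
\item
Twisting by $\cO(1)$ induces an autoequivalence $\tau$ of $\cR$.
Serre duality on $M$ shows that the $\tau$-orbit of a certain vector bundle in $\cR$ is periodic up to shift,
and this determines all the $\Ext$-spaces within the orbit.
The orbit with one member removed is the quiver~$\rA_n$, or the quiver~$\rD_n$ without its two short legs.
\end{itemize}
Besides the theorems of Beilinson and Kapranov we use only the Borel--Bott--Weil theorem,
the description of $\Aut(X)$, and general facts on exceptional collections.

Several ingredients are borrowed.
All the collections are those of~\cite{KS21}, which builds on~\cite{Ku08}.
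The cohomology computation in \S\ref{subsection:exceptional} is a condensed form of the one in~\cite{KS21},
and its pigeonhole step goes back to~\cite[Lemma~5.2]{KP}.
Exterior powers of $\cW$, with their resolutions and duality, occur in~\cite{Ku08,KS21}.
The functor $\tau$ comes from~\cite{KS20},
and a periodic orbit for $\bP^n\times\bP^n$ is displayed in~\cite[Example~1.4]{KS21}.
Completing rows of a lattice is a familiar method for line bundles~\cite{AW,Ya}.
The relations within a row are analogues of Fonarev's staircase complexes~\cite{Fo},
and the behaviour of spinor bundles under $\Phi$ is noted in~\cite[\S3]{Sh}.
What we add is the induction in \S\ref{subsection:fullness} and the periodicity argument in \S\ref{subsection:residual}.

Theorem~\ref{theorem:intro} is proved in \S\ref{section:proof}, in the more precise form of Theorem~\ref{theorem:main}.
The supplementary \S\ref{section:invariant} recovers the remaining assertions of~\cite[Theorems~2.1 and~3.1]{KS21},
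which concern invariant collections inside~$\cR$.

\section{Types $\rA_n$ and $\rD_n$}
\label{section:proof}

All functors are derived, and $F\sim F'$ means that $F$ is isomorphic to a shift of $F'$.
We say that $F$ is {\sf built from} some objects if it is an iterated extension of their shifts.
If one of these objects is used exactly once, then it lies in the triangulated subcategory generated by $F$ and the others.
In type~$\rA_n$ the arguments are valid over any field.

\subsection{Statement of the theorem}
\label{subsection:statement}

In type $\rA_n$ let $\dim V=n+1$, and let $X\subset\bP(V)\times\bP(V^\vee)$ be the incidence divisor.
Put $\cO(1)=\cO(1,1)$ and $m=n$.
Let $\sigma$ be the involution of $X$ that exchanges the two factors by means of a non-degenerate symmetric form on~$V$.

In type $\rD_n$ we assume $n\ge4$, since $\rD_3=\rA_3$.
Let $V$ be a non-degenerate quadratic space of dimension $2n$, and let $\cU$ be the tautological bundle on $X=\OG(2,V)$.
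Put $\cO(1)=\det\cU^\vee$, $m=2n-3$, and $\sigma=\mathrm{id}_X$.

In both types $\omega_X\cong\cO(-m)$, and we set
\begin{equation*}
k=\lfloor m/2\rfloor .
\end{equation*}
Let $\cW$ be the bundle of rank $m-1$ defined as the cohomology of the monad
\begin{equation}
\label{eq:monad}
\cO(0,-1)\to V^\vee\otimes\cO\to\cO(1,0)\quad(\text{type }\rA_n),
\qquad
\cU\to V^\vee\otimes\cO\to\cU^\vee\quad(\text{type }\rD_n).
\end{equation}

In type $\rD_n$ we have $k=n-2$.
Irreducible $\Spin(2n)$-equivariant bundles on $X$ are labelled by highest weights $(a,b;\nu_1,\dots,\nu_k)$
of the Levi subalgebra $\mathfrak{gl}_2\oplus\mathfrak{so}_{2k}$,
with coordinates all in $\bZ$ or all in $\bZ+\frac12$.
Duals and tensor products are computed as for representations of this algebra.
The weights of $\cO(1)$ and $S^j\cU^\vee$ are $(1,1;0)$ and $(j,0;0)$.
We define the {\sf spinor bundles}~$\cS_\pm$ and the bundles $\cL_\pm$ by the weights
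\begin{equation*}
\cS_\pm\colon\ (\tfrac12,\tfrac12;\tfrac12,\dots,\tfrac12,\pm\tfrac12),
\qquad
\cL_\pm\colon\ (0,0;1,\dots,1,\pm1).
\end{equation*}
The bundle $\cW$ corresponds to the standard representation of $\mathfrak{so}_{2k}$,
so $\Lambda^k\cW\cong\cL_-\oplus\cL_+$.

Define a collection $\cA$ and, for odd $m$, one further bundle $E$ by
\begin{equation*}
\begin{aligned}
\rA_n\colon\quad&\cA=\big(\cO,\cO(1,0),\cO(0,1),\dots,\cO(k,0),\cO(0,k)\big),\quad&E&=\cO(k+1,0),\\
\rD_n\colon\quad&\cA=\big(\cO,\cU^\vee,\dots,S^{k-1}\cU^\vee,\cS_-,\cS_+\big),&E&=S^k\cU^\vee.
\end{aligned}
\end{equation*}
Put $\cB=\cA$ for even $m$, and $\cB=(\cA,E)$ for odd $m$.

The group $\Aut(X)$ is generated by the adjoint group and the diagram automorphisms~\cite{De}.
The former fixes every equivariant bundle.
The latter exchange $\cO(a,b)$ with $\cO(b,a)$, or fix $\cU^\vee$ and exchange $\cS_-$ with $\cS_+$,
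or (in type $\rD_4$, where $k=2$) permute $\cU^\vee,\cS_-,\cS_+$.
Hence $\cO(1)$ and~$\cA$ are $\Aut(X)$-invariant.

\begin{theorem}
\label{theorem:main}
The collection $\cA$ is the first block of a rectangular Lefschetz collection.
Its residual category is zero in type $\rA_n$ with $n$ even,
equivalent to $\Db(\rA_n)$ in type $\rA_n$ with~$n$ odd, and equivalent to $\Db(\rD_n)$ in type $\rD_n$.
In the last case $\Db(X)$ has the full exceptional collection
\begin{equation}
\label{eq:full-dn}
\cL_-,\ \cL_+,\ \cA,\ \cB(1),\dots,\cB(k),\ \cA(k+1),\dots,\cA(m-1).
\end{equation}
\end{theorem}

\subsection{Exceptional collection}
\label{subsection:exceptional}

The next lemma contains all the cohomology computations needed for the theorem, and proves its first sentence.

\begin{lemma}
\label{lemma:ext}
\textup{(i)} The collection $\cB$ is exceptional.
For $F,F'\in\cB$ and $1\le t\le m-1$ we have $\Ext^\bullet(F(t),F')=0$, with one exception:
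in type $\rD_n$ the space $\Ext^\bullet(E(t),E)$ is one-dimensional for $t\in\{k,k+1\}$.

\textup{(ii)} In type $\rD_n$ the bundles $\cL_-$, $\cL_+$ are exceptional, completely orthogonal, and lie in $\cR$.
For $1\le t\le k$ we have $\Ext^\bullet(E(t),\cL_\pm)=0$ and $\dim\Ext^\bullet(\cL_\pm(t),E)=\delta_{t,k}$.
\end{lemma}

\begin{proof}
\emph{Type $\rA_n$.}
As $X$ is a divisor of bidegree $(1,1)$ in $\bP^m\times\bP^m$, we have $H^\bullet(X,\cO)=\Bbbk$,
and $\cO(u,v)$ is acyclic if $u$ or $v$ lies in $[1-m,-1]$ or if $(u,v)=(-m,0)$.
Let $0\le t<m$ and write $F^\vee\otimes F'(-t)=\cO(u,v)$, say with $u\le v$.
The definition of $\cB$ gives $u\le-t\le v\le u+m$.
If $u<0$, one of the above acyclicity conditions holds.
If $u\ge0$, then $t=0$, and $F$ precedes or equals $F'$ in $\cB$.

\emph{Type $\rD_n$.}
Here $m=2k+1$. Put $\rho=(k+1,k;k-1,\dots,0)$.
By the Borel--Bott--Weil theorem~\cite{Bott}, the bundle of weight $\lambda$ is acyclic
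if two coordinates of $\lambda+\rho$ have equal absolute values,
and its cohomology is one-dimensional if the absolute values are $0,1,\dots,k+1$ in some order.
Write $u>v$ for the first two coordinates of $\lambda+\rho$, and let $0\le i,j\le k$.

\textbf{Case 1:} $\Ext^\bullet(S^i\cU^\vee(t),S^j\cU^\vee)$ with $0\le t<m$.
The Clebsch--Gordan rule gives summands with
\begin{equation*}
\lambda+\rho=(k+1+j-s-t,\ k+s-i-t;\ k-1,\dots,0),\qquad 0\le s\le\min(i,j).
\end{equation*}
Since $u>-k$, a non-acyclic summand has $u\ge k$, $|v|\ge k$, and $u\ne-v$.
If $v\ge k$, then $t=0$ and $s=i\le j$; for $i=j$ this summand is $\cO$.
If $v\le-k$, then $2k+1\le u-v=1+i+j-2s$.
This forces $i=j=k$ and $s=0$, and $(u,v)=(m-t,-t)$ must be $(k+1,-k)$ or $(k,-k-1)$.
These are the exceptions in~(i).

\textbf{Case 2:} $\Ext^\bullet(\cS_\pm(t),S^j\cU^\vee)$ with $0\le t<m+j$.
Up to the sign of the last coordinate,
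\begin{equation*}
\lambda+\rho=(k+\tfrac12+j-t,\ k-\tfrac12-t;\ k-\tfrac12,\dots,\tfrac12).
\end{equation*}
Here $u>-k-\frac12$ and $v<k+\frac12$, so non-vanishing requires $u\ge k+\frac12$ and $v\le-k-\frac12$.
This is impossible because $u-v=j+1\le k+1$.
By Serre duality, also $\Ext^\bullet(S^j\cU^\vee(t),\cS_\pm)=0$ for $-j<t\le m$.

\textbf{Case 3:} $\Ext^\bullet(\cL_\pm(t),S^j\cU^\vee)$ with $0\le t\le m$.
Up to the sign of the last coordinate,
\begin{equation*}
\lambda+\rho=(k+1+j-t,\ k-t;\ k,\dots,1).
\end{equation*}
Here $u\ge-k$, $v\le k$, and $u-v\le k+1$, so non-vanishing requires $(u,v)=(k+1,0)$ or $(0,-k-1)$.
Thus the space is one-dimensional if $j=k$ and $t\in\{k,m\}$, and is zero otherwise.
By Serre duality, $\Ext^\bullet(S^j\cU^\vee(t),\cL_\pm)=0$ for $0\le t\le m$, unless $j=k$ and $t\in\{0,k+1\}$.

\textbf{Case 4:} both arguments are twists of $\cS_\pm$ or $\cL_\pm$, with any choice of signs.
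All summands now have weights of the form $(s,s;\nu)$.
For $\Ext^\bullet(\cS_\pm(t),\cS_\pm)$ with $0<t<m$, and for $\Ext^\bullet(\cS_\pm(t),\cL_\pm)$ with $0\le t<m$,
we have $-m<s<0$ and all $|\nu_l|\le\frac32$.
The $k+2$ coordinates of $\lambda+\rho$ then have absolute values less than $k+1$,
so two of these values coincide.
For $\Ext^\bullet(\cS_\pm,\cS_\pm)$ and $\Ext^\bullet(\cL_\pm,\cL_\pm)$ we have $s=0$ and $\nu_1\in\{0,1,2\}$.
The third coordinate $k-1+\nu_1$ repeats one of the first two unless $\nu=0$.
So only trivial summands contribute.
By Schur's lemma there is one such summand if the two bundles are equal, and none otherwise.
\end{proof}

From now on $\pi\colon\Db(X)\to\cR$ denotes the left adjoint of the inclusion.
It kills $\cP$ and commutes with pullback by automorphisms.

\subsection{Some useful relations}
\label{subsection:relations}

We use a diagram $M\xleftarrow{\ q\ }Y\xrightarrow{\ p\ }X$.
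In type $\rA_n$ take $M=\bP(V)$, $Y=X$, and $p=\mathrm{id}$.
In type $\rD_n$ let $M\subset\bP(V)$ be the quadric and $Y=\bP_X(\cU)$ the universal line.
In both types $\omega_M\cong\cO_M(-m-1)$.
Put $\Phi=p_*q^*$ and define the {\sf rows}
\begin{equation*}
\cD_y=\{\Phi(G)\otimes\cO(y)\mid G\in\Db(M)\},\qquad y\in\bZ.
\end{equation*}
For $x\in\bZ$ we single out an object $T(x,y)\in\cD_y$.
In type $\rA_n$ it is $\Phi(\cO_M(x-y))(y)=\cO(x,y)$. In type $\rD_n$ it is
\begin{equation*}
T(x,y)=\Phi(\cO_M(x-y-1))(y)\cong
\begin{cases}
S^{x-y-1}\cU^\vee(y), & x>y,\\
0, & x=y,\\
S^{y-x-1}\cU^\vee(x)[-1], & x<y.
\end{cases}
\end{equation*}
In both types $T(x,y)(1)\cong T(x+1,y+1)$, and $E=T(k+1,0)$ if $m$ is odd. Moreover,
\begin{gather}
\label{eq:symmetry}
\sigma^*T(x,y)\sim T(y,x),\\
\label{eq:strip}
T(x,y)\in\cP\qquad\text{if $|x-y|\le k$ and $0\le\min(x,y)\le m-1$.}
\end{gather}

The first relations come from $M$ and stay within one row.

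\begin{lemma}
\label{lemma:row}
\textup{(i)} Let $a\le y\le a+m$, and in type $\rD_n$ assume also that $1\le y\le m$.
Then $\cD_y$ lies in the triangulated subcategory generated by $\cP$ and $T(a,y),\dots,T(a+m,y)$.

\textup{(ii)} If $m$ is odd, then $\pi(T(m,k))\sim\pi(T(-1,k))$.
\end{lemma}

\begin{proof}
Recall the following consequence of Serre duality~\cite[\S4]{Bo}.
If $G_0,\dots,G_l$ is a full exceptional collection on $M$, then so is $G_l\otimes\omega_M,G_0,\dots,G_{l-1}$,
and there is a morphism
\begin{equation}
\label{eq:helix}
G_l\to G_l\otimes\omega_M[\dim M]\qquad\text{with cone in }\langle G_0,\dots,G_{l-1}\rangle.
\end{equation}

In type $\rA_n$, any $m+1$ consecutive line bundles form a full exceptional collection on $M$~\cite{Be}.
Applying $\Phi(-)(y)$ gives~(i).

In type $\rD_n$, let $\Sigma_\pm$ be the duals of the irreducible equivariant bundles on $M$
of highest weights $(\frac12,\dots,\frac12,\pm\frac12)$.
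Kapranov's theorem~\cite{Ka} states that $\Sigma_-,\Sigma_+,\cO_M,\dots,\cO_M(m)$ is a full exceptional collection.
Hence so is
\begin{equation*}
\cO_M(c),\dots,\cO_M(-1),\ \Sigma_-,\Sigma_+,\ \cO_M,\dots,\cO_M(c+m)\qquad\text{for }-m-1\le c\le-1.
\end{equation*}
Sorting the weights of $q^*\Sigma_\pm^\vee$ by their second coordinate gives a filtration with two factors,
$p^*\cS_\pm$ and $p^*\cS_\mp\otimes(p^*\cU/q^*\cO_M(-1))$.
The dual of the second factor is a sum of copies of $\cO_{\bP^1}(-1)$ on each fibre of $p$.
So $\Phi(\Sigma_\pm)\cong\cS_\pm^\vee$, which is $\cS_-(-1)$ or $\cS_+(-1)$.
Therefore $\Phi(\Sigma_\pm)(y)\in\cP$ for $1\le y\le m$, and (i) follows on taking $c=a-y-1$.

For (ii), take the collection on $M$ just used for $a=0$ and $y=k$.
The functor $\Phi(-)(k)$ sends its last member $G_l$ to $T(m,k)$, and sends $G_l\otimes\omega_M$ to $T(-1,k)$.
By~\eqref{eq:strip} it sends the other members into $\cP$. Now use~\eqref{eq:helix}.
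\end{proof}

Different rows are linked by the bundles
\begin{equation*}
\cK_i=\Lambda^i\cW\otimes T(1,0),\qquad 0\le i\le m-1.
\end{equation*}
Here $T(1,0)$ is $\cO(1,0)$ in type $\rA_n$ and $\cO$ in type $\rD_n$.

\begin{lemma}
\label{lemma:wedge}
We have $\sigma^*\cK_i\cong\cK_{m-1-i}$.
The bundle $\cK_i$ is built from the objects $T(1+a,-b)$ with $a,b\ge0$ and $a+b\le i$,
and $T(1+i,0)$ is used exactly once.
\end{lemma}

\begin{proof}
The first claim holds because $\sigma^*\cW\cong\cW^\vee$,
while $\det\cW$ is $\cO(-1,1)$ in type $\rA_n$ and $\cO$ in type $\rD_n$.
Write~\eqref{eq:monad} as $N'\to V^\vee\otimes\cO\to N$, and let $J$ be the kernel of the second map.
The Koszul complexes resolve $\Lambda^i\cW$ on the left by the bundles $S^bN'\otimes\Lambda^{i-b}J$,
and resolve $\Lambda^{i-b}J$ on the right by the bundles $\Lambda^{i-b-a}V^\vee\otimes S^aN$.
So $\Lambda^i\cW$ is built from the $S^aN\otimes S^bN'$ with $a+b\le i$, and those with $a+b=i$ are used once each.
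This settles type $\rA_n$. In type $\rD_n$ it remains to apply the Clebsch--Gordan rule
$S^a\cU^\vee\otimes S^b\cU\cong\bigoplus_{s=0}^{\min(a,b)}T(1+a-s,s-b)$.
\end{proof}

\subsection{Fullness}
\label{subsection:fullness}

\begin{lemma}
\label{lemma:rows-generate}
If $F\in\Db(X)$ and $\Ext^\bullet(F,\cD_y)=0$ for $m$ consecutive values of $y$, then $F=0$.
\end{lemma}

\begin{proof}
By the projection formula, the assumption means that $q_*p^*(F^\vee(y))=0$ for these~$y$.
The morphism $q$ is smooth. Each of its fibres $Z$ is embedded in $X$
as a projective space or a quadric of dimension $m-1$, with hyperplane bundle $\cO(1)|_Z$.
By base change $H^\bullet(Z,F^\vee(y)|_Z)=0$ for $m$ consecutive~$y$.
By Beilinson's theorem, the direct image of $F^\vee|_Z$ under a finite linear projection $Z\to\bP^{m-1}$ is zero.
Hence $F^\vee|_Z=0$, and these subvarieties cover $X$.
\end{proof}

\begin{proposition}
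\label{proposition:generation}
Let $\cC$ be the triangulated subcategory generated by $\cP$ and, if $m$ is odd,
by the bundles $E(t)$ and $\sigma^*E(t)$ with $k\le t\le m-1$. Then ${}^\perp\cC=0$.
\end{proposition}

\begin{proof}
The category $\cC$ is $\sigma^*$-invariant, so by~\eqref{eq:symmetry}
\begin{equation}
\label{eq:column}
\cD_x\subset\cC\quad\Longrightarrow\quad T(x,z)\in\cC\ \text{ for all }z\in\bZ.
\end{equation}
For $k\le y\le m-1$ we have $\cD_y\subset\cC$, by~\eqref{eq:strip} and Lemma~\ref{lemma:row}(i) with $a=y-k$.

We continue by descending induction.
Let $0\le y<k$, and suppose that $\cD_x\subset\cC$ for $y<x<m$.
By Lemma~\ref{lemma:wedge}, the bundle $\cK_y(y)$ is built from objects $T(x,z)$ with $y<x\le2y+1<m$,
so it lies in $\cC$ by~\eqref{eq:column}. Consequently
\begin{equation*}
\cK_{m-1-y}(y)\cong\sigma^*\cK_y(y)\in\cC .
\end{equation*}
By the same lemma, this bundle is built from one copy of $T(m,y)$ and from objects $T(x,z)$ with $y<x<m$.
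Hence $T(m,y)\in\cC$.
We also have $T(x,y)\in\cC$ for $0\le x\le y$ by~\eqref{eq:strip}, and for $y<x<m$ by~\eqref{eq:column}.
Lemma~\ref{lemma:row}(i) with $a=0$ now gives $\cD_y\subset\cC$, except when $y=0$ in type $\rD_n$.

In type $\rA_n$ we have obtained the rows $\cD_0,\dots,\cD_{m-1}$.
In type $\rD_n$ we have obtained $\cD_1,\dots,\cD_{m-1}$ and the objects $T(y,m)\sim T(m,y)$ for all $0\le y<m$.
As $T(m,m)=0$, Lemma~\ref{lemma:row}(i) gives $\cD_m\subset\cC$ as well.
In both types Lemma~\ref{lemma:rows-generate} applies.
\end{proof}

A subcategory generated by an exceptional collection is admissible,
so it equals $\Db(X)$ as soon as its left orthogonal is zero.
For even $m$ we have $\cC=\cP$, and therefore $\cR=0$.

\subsection{Residual category}
\label{subsection:residual}

Now let $m=2k+1$. We recall the {\sf induced polarization} of~\cite[Theorem~2.8]{KS20}.
Twist the decomposition $\Db(X)=\langle\cR,\cA,\dots,\cA(m-1)\rangle$ by $\cO(1)$,
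and move its last block to the front by the Serre functor.
Comparing the two decompositions gives $\langle\cA,\cR(1)\rangle=\langle\cR,\cA\rangle$.
Thus $\tau(F)=\pi(F(1))$ is an autoequivalence of $\cR$, and the cone of $F(1)\to\tau(F)$ lies in $\langle\cA\rangle$.
By induction there is a morphism $F(t)\to\tau^t(F)$ with cone in $\langle\cA,\dots,\cA(t-1)\rangle$.
So for $F,F'\in\cR$ and $0\le t\le m$,
\begin{equation}
\label{eq:tau}
\tau^t(F)\cong\pi(F(t)),\qquad \Ext^\bullet(\tau^t(F),F')\cong\Ext^\bullet(F(t),F').
\end{equation}

By Lemma~\ref{lemma:ext}(i) we have $\Ext^\bullet(\cA(t),E)=0$ for $1\le t\le m$;
the case $t=m$ is Serre dual to $\Ext^\bullet(E,\cA)=0$.
In other words, $E(-1)\in\cR$. Consider its orbit
\begin{equation*}
F_i=\tau^{i+1}(E(-1)),\qquad i\in\bZ.
\end{equation*}
By~\eqref{eq:tau}, $F_i\cong\pi(E(i))$ for $-1\le i\le m-1$.
Put $r=2k+2=n+1$ in type $\rA_n$, and $r=k+1=n-1$ in type $\rD_n$.

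\begin{lemma}
\label{lemma:orbit}
\textup{(i)} We have $F_{i+k+1}\sim\sigma^*F_i$ for all $i$. In particular, $F_{i+r}\sim F_i$.

\textup{(ii)} The space $\Ext^\bullet(F_i,F_j)$ is one-dimensional if $j\equiv i$ or $j\equiv i+1$ modulo $r$,
and is zero otherwise.

\textup{(iii)} In type $\rD_n$, for $1\le i\le k$ we have $\Ext^\bullet(F_i,\cL_\pm)=0$
and $\dim\Ext^\bullet(\cL_\pm,F_i)=\delta_{i,1}$.
\end{lemma}

\begin{proof}
(i) Since $T(m,k)=E(k)$ and $T(-1,k)\sim\sigma^*E(-1)$, Lemma~\ref{lemma:row}(ii) says that $F_k\sim\sigma^*F_{-1}$.
Apply $\tau^{i+1}$.

(ii) Choose $t\equiv i-j\pmod r$ with $0\le t<r$.
By (i) and~\eqref{eq:tau} the space is $\Ext^\bullet(E(t),E)$ up to shift.
By Lemma~\ref{lemma:ext}(i) it is one-dimensional for $t\in\{0,r-1\}$ and zero otherwise;
in type $\rA_n$ the case $t=r-1=m$ is Serre dual to $t=0$.

(iii) We have $\Ext^\bullet(F_i,\cL_\pm)\cong\Ext^\bullet(E(i),\cL_\pm)$. Since $F_k\sim E(-1)$, we also have
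\begin{equation*}
\Ext^\bullet(\cL_\pm,F_i)\cong\Ext^\bullet(\tau^{k-i}(\cL_\pm),F_k)\sim\Ext^\bullet(\cL_\pm(k+1-i),E).
\end{equation*}
Both spaces are given by Lemma~\ref{lemma:ext}(ii).
\end{proof}

Together with Lemma~\ref{lemma:ext}(ii), this shows that
\begin{equation}
\label{eq:residual}
F_1,\dots,F_n\quad(\text{type }\rA_n),\qquad\qquad
\cL_-,\cL_+,F_1,\dots,F_{n-2}\quad(\text{type }\rD_n)
\end{equation}
is an exceptional collection in $\cR$.
The non-zero $\Ext$-spaces between its distinct members are one-dimensional,
and they go from $F_i$ to $F_{i+1}$ and from $\cL_\pm$ to $F_1$.
They are therefore the arrows of a quiver $\Gamma$ of type $\rA_n$ or $\rD_n$, respectively.

\begin{proposition}
The collection~\eqref{eq:residual} generates $\cR$.
\end{proposition}

\begin{proof}
Let $\cN$ be the subcategory it generates.
By periodicity $F_i\in\cN$ whenever $r$ does not divide $i$. We claim that $F_0\in\cN$ too.
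By Lemma~\ref{lemma:wedge}, the bundle $\cK_k(k)$ is built from the objects $T(k+1+a,k-b)$ with $a,b\ge0$ and $a+b\le k$.
Such an object lies in $\cP$ if $a+b<k$, and equals $E(k-b)$ if $a+b=k$. Hence
\begin{equation*}
G=\tau^{-k}\pi(\cK_k(k))
\end{equation*}
is built from $F_{-k},\dots,F_{-1}\in\cN$ and one copy of $F_0$.
So it suffices to see that $G\in\cN$.
In type~$\rD_n$ we have $\cK_k\cong\cL_-\oplus\cL_+\in\cR$, so $G\cong\cL_-\oplus\cL_+$ by~\eqref{eq:tau}.
In type $\rA_n$ we have $\cK_k\cong\sigma^*\cK_k$,
so $G\cong\sigma^*G$ is also built from $F_1,\dots,F_{k+1}$, by Lemma~\ref{lemma:orbit}(i).
This proves the claim.

Thus $\cN$ contains all the $F_i$ and all the $\sigma^*F_i$.
So the admissible subcategory $\langle\cN,\cP\rangle$ contains the category $\cC$ of Proposition~\ref{proposition:generation},
and hence equals $\Db(X)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\textup{\ref{theorem:main}}]
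The category $\cR$ is determined by the minimal strictly unital $A_\infty$-structure
on the $\Ext$-spaces of its full exceptional collection~\eqref{eq:residual}; see~\cite{Ke}.
As $\Gamma$ is a tree, we can shift the objects so that all arrows have degree~$1$.
A product $\mathsf{m}_d$ of $d\ge2$ composable arrows vanishes,
because the ends of a path of length $d$ in a tree are distinct and not adjacent.
So the $A_\infty$-structure depends only on $\Gamma$.
The same description applies to the simple representations of $\Gamma$,
which form a full exceptional collection in $\Db(\Gamma)$. Hence $\cR\cong\Db(\Gamma)$.

Finally, in type $\rD_n$ the collection~\eqref{eq:full-dn} is exceptional by Lemma~\ref{lemma:ext}.
It is full because its span contains $\cP$, $\cL_\pm$, and $F_i\cong\pi(E(i))$ for $1\le i\le k$.
\end{proof}

\section{Invariant collections in the residual category}
\label{section:invariant}

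This section is not needed for Theorem~\ref{theorem:intro}.
We keep $m=2k+1$ and show that $\cR$ itself has a full $\Aut(X)$-invariant exceptional collection.

\subsection{Type $\rA_n$}

For $0\le i\le k$ put $H_i=\Lambda^i\cW\otimes\cO(k-i,-1)$.
Note that $H_k=\cK_k(-1)$ is fixed by $\sigma^*$.
The bundles in the next statement are those of~\cite[Theorem~2.1]{KS21}.

\begin{proposition}
The $\Aut(X)$-invariant sequence $\sigma^*H_0,\dots,\sigma^*H_{k-1},H_0,\dots,H_k$
is a full exceptional collection in $\cR$.
For $i,j<k$ the bundles $\sigma^*H_i$ and $H_j$ are completely orthogonal.
\end{proposition}

\begin{proof}
Let $p_1$ and $p_2$ be the projections of $X$ to $\bP(V)$ and $\bP(V^\vee)$.
Then $\Omega_{p_2}\cong\cW(-1,0)$ and $\Omega_{p_1}\cong\cW^\vee(0,-1)$, so
\begin{equation*}
H_i(-x,-y)\cong\Omega^i_{p_2}(k-x,-1-y)\cong\Omega^{2k-i}_{p_1}(k-i-1-x,2k-i-y).
\end{equation*}
We check that this bundle is acyclic for $(x,y)$ as in~\eqref{eq:strip}.
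By Bott's formula~\cite{Bott}, $\Omega^l_{\bP^{2k}}(j)$ is acyclic if $l-2k\le j\le l$ and $j\ne0$.
If $k-i\le x\le3k-i$ and $x\ne k$, the direct image under $p_2$ is therefore zero.
If $x=k$, that direct image is $\cO(-1-y)[-i]$, which is acyclic because $0\le y\le2k$.
For the remaining $x$ we have $0\le y\le2k$ and $y\ne2k-i$, so the direct image under $p_1$ is zero.
Hence $H_i\in\cR$.

By the proof of Lemma~\ref{lemma:wedge}, the bundle $H_i(i)\cong\cK_i(k-1,i-1)$ is built from objects of $\cP$
and one copy each of $E(-1),\dots,E(i-1)$.
By~\eqref{eq:tau} and Lemma~\ref{lemma:orbit}(i), $H_i$ is built from one copy each of $F_{n-i},\dots,F_n$,
and $\sigma^*H_i$ from one copy each of $F_{k-i},\dots,F_k$.
These bundles are indecomposable, since $\Omega^i_{\bP^{2k}}$ is.

An indecomposable object of $\Db(\rA_n)$ is a shift of an interval representation,
and its class in the Grothendieck group modulo~$2$ determines the interval.
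So, up to shifts, $\sigma^*H_0,\dots,\sigma^*H_{k-1}$ are the indecomposable projectives of the subquiver $1\to\dots\to k$,
and $H_0,\dots,H_k$ are those of $k+1\to\dots\to n$, both in order of increasing length.
They form full exceptional collections in $\langle F_1,\dots,F_k\rangle$ and $\langle F_{k+1},\dots,F_n\rangle$.
For $i,j<k$ the supports of $\sigma^*H_i$ and $H_j$ are separated by the vertex $k+1$, which gives the last assertion.
\end{proof}

\subsection{Type $\rD_n$}

For $n\ge5$ every automorphism fixes $E$ and permutes $\cL_\pm$, so~\eqref{eq:residual} is already invariant.
For $n=4$ the bundles $E(-1)\sim F_2$, $\cL_-$, $\cL_+$ are completely orthogonal.
Their highest weights are $2\omega_i-\omega_2$ for $i=1,3,4$, where the $\omega_i$ are the fundamental weights,
so automorphisms permute them.
Their right orthogonal in $\cR$ is generated by one exceptional object, which every automorphism takes to a shift of itself.
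The shift is zero, because pullback by an automorphism preserves the degrees of cohomology sheaves.
These four objects form the required collection.

\begin{thebibliography}{99}

\bibitem{AW}
K.~Altmann and F.~Witt,
\emph{The structure of exceptional sequences on toric varieties of Picard rank two},
arXiv:2112.14637.

\bibitem{Be}
A.~Beilinson,
\emph{Coherent sheaves on $\bP^n$ and problems of linear algebra},
Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem{BKS}
P.~Belmans, A.~Kuznetsov, and M.~Smirnov,
\emph{Derived categories of the Cayley plane and the coadjoint Grassmannian of type~F},
Transform. Groups \textbf{28} (2023), 9--34.

\bibitem{Bo}
A.~Bondal,
\emph{Representations of associative algebras and coherent sheaves},
Math. USSR-Izv. \textbf{34} (1990), 23--42.

\bibitem{Bott}
R.~Bott,
\emph{Homogeneous vector bundles},
Ann. of Math. (2) \textbf{66} (1957), 203--248.

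\bibitem{CMKMPS}
J.~A.~Cruz Morales, A.~Kuznetsov, A.~Mellit, N.~Perrin, and M.~Smirnov,
\emph{On quantum cohomology of Grassmannians of isotropic lines, unfoldings of $A_n$-singularities,
and Lefschetz exceptional collections},
Ann. Inst. Fourier \textbf{69} (2019), 955--991.

\bibitem{De}
M.~Demazure,
\emph{Automorphismes et d\'eformations des vari\'et\'es de Borel},
Invent. Math. \textbf{39} (1977), 179--186.

\bibitem{Du}
B.~Dubrovin,
\emph{Geometry and analytic theory of Frobenius manifolds},
Proceedings of the International Congress of Mathematicians (Berlin, 1998), Vol.~II, 315--326.

\bibitem{Fo}
A.~Fonarev,
\emph{Derived categories of Grassmannians: a survey},
Russian Math. Surveys \textbf{79} (2024), 807--845.

\bibitem{Ka}
M.~Kapranov,
\emph{On the derived categories of coherent sheaves on some homogeneous spaces},
Invent. Math. \textbf{92} (1988), 479--508.

\bibitem{Ke}
B.~Keller,
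\emph{Introduction to $A$-infinity algebras and modules},
Homology Homotopy Appl. \textbf{3} (2001), 1--35.

\bibitem{Ku08}
A.~Kuznetsov,
\emph{Exceptional collections for Grassmannians of isotropic lines},
Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 155--182.

\bibitem{KP}
A.~Kuznetsov and A.~Polishchuk,
\emph{Exceptional collections on isotropic Grassmannians},
J. Eur. Math. Soc. \textbf{18} (2016), 507--574.

\bibitem{KS20}
A.~Kuznetsov and M.~Smirnov,
\emph{On residual categories for Grassmannians},
Proc. Lond. Math. Soc. (3) \textbf{120} (2020), 617--641.

\bibitem{KS21}
A.~Kuznetsov and M.~Smirnov,
\emph{Residual categories for (co)adjoint Grassmannians in classical types},
Compos. Math. \textbf{157} (2021), 1172--1206; arXiv:2001.04148.

\bibitem{PS}
N.~Perrin and M.~Smirnov,
\emph{On the big quantum cohomology of coadjoint varieties},
Selecta Math. (N.S.) \textbf{31} (2025), no.~2.

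\bibitem{Sh}
S.~Shah,
\emph{Semiorthogonal decompositions and components of derived categories of orthogonal Grassmannian fibrations},
arXiv:2604.12072.

\bibitem{Ya}
L.~Yang,
\emph{Exceptional sequences of line bundles on $\Fl(1,\ell;\ell+1)$},
arXiv:2611.17782.

\end{thebibliography}

\end{document}
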